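\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\def\Im{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cN}{\mathcal{N}}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{Ex}{Example}
\newtheorem{rk}{Remark}

\title[Decomposing $J$-holomorphic disks with corners]{A short proof of the decomposition of $J$-holomorphic disks with boundary on a Lagrangian immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
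Extending a theorem of Lazzarini, Perrier proved that a $J$-holomorphic disk with boundary on a generic Lagrangian immersion splits into finitely many simple disks. We give a short proof. We factor the interior of the disk through its normalization and cut the normalization along the image of the boundary circle. A transfer argument shows that the pieces are disks, and area estimates show that they extend to the boundary with finitely many corners. The local shape of the cut never has to be determined.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
A non-constant closed $J$-holomorphic curve is a branched cover of a simple one \cite[Proposition 2.5.1]{McDS12}. Disks with Lagrangian boundary behave differently, because the number of sheets can jump across the image of the boundary. The substitute is a decomposition into several simple disks. For embedded Lagrangians it comes from the work of Kwon and Oh \cite{Oh97,KO00} and of Lazzarini \cite{La00,La11}, and it is a basic tool for transversality, for instance in \cite{BC09}. Perrier \cite{Pe18} extended it to Lagrangian immersions.

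Lazzarini and Perrier cut the source of the disk along a subset called the frame. Most of their work goes into proving that the frame is a $\mathcal{C}^1$ graph and that the resulting simple curves are disks. We prove Perrier's theorem without the frame, and without using any result from these papers.

\subsection{Main theorem}
Let $(M^{2n},\omega)$ be a connected symplectic manifold with a smooth compatible almost complex structure $J$ and metric $g_J=\omega(\cdot,J\cdot)$. Let $i:L\looparrowright M$ be a Lagrangian immersion of a closed, possibly disconnected manifold, with transverse double points and no triple points. Put $\Lambda=i(L)$. Near each of its points, $\Lambda$ consists of one or two embedded Lagrangian submanifolds, called its \emph{branches}. There are finitely many double points.

We write $\D$ for the closed unit disk, $\Delta$ for its interior, and $D(z,r)$ for the open disk in $\C$ with center $z$ and radius $r$.

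\begin{defi}\label{defi:disk}
A continuous map $u:(\D,\partial\D)\to(M,\Lambda)$ is a \emph{$J$-holomorphic disk with corners and boundary on $L$} if there is a finite set $Z\subset\partial\D$, mapped by $u$ to double points, such that
\begin{enumerate}[label=(\roman*)]
\item $u$ is smooth and $J$-holomorphic on $\D\setminus Z$,
\item $u=i\circ\gamma$ on $\partial\D\setminus Z$ for a continuous map $\gamma$ with values in $L$,
\item $\gamma$ extends continuously to no point of $Z$.
\end{enumerate}
Its \emph{energy} is $E(u)=\int_\Delta u^*\omega$. It is \emph{simple} if the points $z\in\Delta$ with $du(z)\neq0$ and $u^{-1}(u(z))=\{z\}$ are dense.
\end{defi}

\begin{rk}
The set $Z$ of corners may be empty. This is how we read the definition in \cite{Pe18}, where disks without corners also occur (Example 2) and the pieces are not shown to have a corner.
\end{rk}

\begin{Theo}[{\cite[Theorem 1]{Pe18}}]\label{Theo:main}
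Every non-constant finite-energy $J$-holomorphic disk $u$ with corners and boundary on $L$ admits a decomposition of the following kind. There are simple finite-energy $J$-holomorphic disks $v_1,\dots,v_N$ with corners and boundary on $L$, and integers $m_1,\dots,m_N\geqslant1$, such that
\begin{enumerate}[label=(\roman*)]
\item $\Im(u)=\bigcup_{k=1}^N\Im(v_k)$,
\item $[u]=\sum_{k=1}^N m_k[v_k]$ in $H_2(M,\Lambda;\mathbb{Z})$.
\end{enumerate}
\end{Theo}

\subsection{Applications}
When $i$ is an embedding there are no corners, and we recover the Lagrangian case of \cite[Theorem A]{La11}. The following familiar consequence can also be read off from the proof.

\begin{coro}\label{coro:minimal}
The pieces can be chosen so that $E(u)=\sum m_kE(v_k)$. If $u$ has least energy among the non-constant disks with corners and boundary on $L$, then $u$ is simple.
\end{coro}

\subsection{Outline of the proof of the main theorem}
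As for closed curves, we write $u|_\Delta=w\circ p$, where $p:\Delta\to X$ is a holomorphic map onto a Riemann surface and $w$ is injective off a countable set. The map $p$ is usually not proper. However, it extends continuously to $\D$ with values in the one-point compactification of $X$, for an elementary reason (Lemma \ref{lemma:extension}).

We call the components of $X\setminus p(\partial\D)$ the \emph{faces} of $u$. The set $p(\partial\D)$ is connected, and this is enough to show that every face is a disk (Proposition \ref{prop:faces}). The pieces $v_k$ are the restrictions of $w$ to the faces, and $m_k$ is the degree of $p$ over the $k$-th face.

At this stage the pieces are defined on open disks and approach $\Lambda$ at the boundary. Any finite-energy map with this property is a disk with corners (Proposition \ref{prop:boundary}). Continuity comes from a decay estimate for the energy. The corners are finite in number because, in a small ball of radius $r$ about a double point, each corner contributes area at least $cr^2$, while the total area is at most $Cr^2$.

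Several parts of \cite{La11,Pe18} thus disappear: the asymptotic expansions at corners based on \cite{RS01}, the case-by-case comparison of two curves at a boundary point, the graph structure of the frame, and the cutting and gluing needed when the frame is disconnected.

The following ideas are borrowed. Describing a disk by its image and multiplicities goes back to Kwon and Oh \cite{KO00}. The factorization $u=w\circ p$ for open surfaces is due to Ivashkovich and Shevchishin \cite[Theorem A]{IS11}; we include a proof. Lemma \ref{lemma:continuity} uses Widman's hole-filling trick \cite{Wi71}, and Lemma \ref{lemma:area} is the classical monotonicity argument. Boundary continuity of disks that approach an embedded totally real submanifold is known \cite[Theorem 5.1.1]{CGS07}. For Lagrangian surfaces in $\C^2$ with double points, see \cite[Proposition 5.1]{SS13}.

\subsection{Outline of the paper}
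Section \ref{section:faces} constructs the faces and shows that they are disks. Section \ref{section:boundary} treats boundary behavior, and Section \ref{section:proof} proves Theorem \ref{Theo:main} and Corollary \ref{coro:minimal}. We quote four standard local facts on $J$-holomorphic curves, labeled (A1), (A2), (B1) and (B2) below. None of them involves an immersed boundary condition.

\section{The faces of a $J$-holomorphic disk}\label{section:faces}

Throughout this section, $u$ is as in Theorem \ref{Theo:main}.

\subsection{Behavior around an interior point}
The next two facts are the ones used to factor closed curves; see \cite{MW95}, \cite[Appendix E]{McDS12} or \cite[Appendix B]{We20}. Let $f$ be a non-constant $J$-holomorphic map on a connected Riemann surface without boundary.

\begin{enumerate}[label=(A\arabic*)]
\item The critical points of $f$ are isolated. Every point has a connected open neighborhood $W$ on which $f=e\circ q$, where $q:W\to\Delta$ is holomorphic and onto, and $e:\Delta\to M$ is injective and $J$-holomorphic. In particular, the fibers of $f$ are discrete.
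\item Let $e_1,e_2:\Delta\to M$ be injective and $J$-holomorphic, with $e_1(z_1)=e_2(z_2)$. Either $(z_1,z_2)$ is isolated in $\{(z,z'):e_1(z)=e_2(z')\}$, or $e_1=e_2\circ h$ near $z_1$ for a local biholomorphism $h$ with $h(z_1)=z_2$.
\end{enumerate}

\begin{lemma}\label{lemma:null}
For $f$ as above, $f^{-1}(\Lambda)$ has measure zero.
\end{lemma}

\begin{proof}
There are countably many critical points. At any other point the image of $df$ is a complex line, so it is not tangent to a branch. Near such a point, the preimage of a branch therefore lies in a regular level set of a smooth function.
\end{proof}

\begin{prop}\label{prop:normalization}
There are a connected Riemann surface $X$, a holomorphic surjection $p:\Delta\to X$ and a $J$-holomorphic map $w:X\to M$ such that $u|_\Delta=w\circ p$, and such that $w(x)=w(x')$ for only countably many pairs $x\neq x'$.
\end{prop}

\begin{proof}
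Cover $\Delta$ by countably many sets $W_j$ on which $u=e_j\circ q_j$ as in (A1). Take a copy $\Delta_j$ of $\Delta$ for each $j$. Identify $z_1\in\Delta_j$ with $z_2\in\Delta_k$ when $e_j(z_1)=e_k(z_2)$ and the second alternative of (A2) holds. This equivalence relation glues the $\Delta_j$ along open sets by biholomorphisms, and it identifies no two points of the same $\Delta_j$. So the $\Delta_j$ are holomorphic charts on the quotient $X$, and the $e_j$ define a map $w:X\to M$.

Suppose that $x\neq x'$ and $w(x)=w(x')$. By (A2), there are neighborhoods $O\ni x$ and $O'\ni x'$ such that $(x,x')$ is the only pair in $O\times O'$ with equal images. In particular $O\cap O'=\emptyset$. Points with different images are separated by $w$, so $X$ is Hausdorff. Moreover, the pairs in question form a discrete, hence countable, subset of $X\times X$.

For $z\in W_j\cap W_k$, the pair $(q_j(z),q_k(z))$ is not an isolated intersection of $e_j$ and $e_k$, since $z$ can be moved. Hence the $q_j$ define a holomorphic surjection $p:\Delta\to X$, and $X$ is connected.
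\end{proof}

\subsection{Cutting along the boundary}
Let $X^+=X$ if $X$ is compact. Otherwise, let $X^+=X\cup\{\infty\}$ be the one-point compactification.

\begin{lemma}\label{lemma:extension}
The map $p$ extends to a continuous surjection $p:\D\to X^+$.
\end{lemma}

\begin{proof}
It suffices to show that $p$ has a limit at each $\zeta\in\partial\D$; the image of the extension is then compact and dense. If $p(z)$ does not tend to $\infty$ as $z\to\zeta$, there is a sequence $z_\nu\to\zeta$ with $p(z_\nu)\to x\in X$. Then $w(x)=u(\zeta)$.

The fibers of $w$ are discrete, so every small closed coordinate disk $B$ centered at $x$ satisfies $u(\zeta)\notin w(\partial B)$. By continuity of $u$, for small $\varepsilon$ the set $u(\Delta\cap D(\zeta,\varepsilon))$ also misses $w(\partial B)$. Thus the connected set $p(\Delta\cap D(\zeta,\varepsilon))$ misses $\partial B$. It meets $B$, so it lies in $B$. Hence $p(z)\to x$ as $z\to\zeta$.
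\end{proof}

The set $\Gamma=p(\partial\D)$ is non-empty, compact and connected. It contains $\infty$ when $X$ is not compact, because $p$ is onto. Since $w(p(\zeta))=u(\zeta)$ whenever $p(\zeta)\in X$, we have
\begin{equation}\label{eq:gamma}
w(\Gamma\cap X)\subset\Lambda .
\end{equation}

\begin{defi}
A \emph{face} of $u$ is a connected component $U$ of $X^+\setminus\Gamma=X\setminus\Gamma$.
\end{defi}

The preimage of a compact subset of a face $U$ is closed in $\D$ and misses $\partial\D$. So $p:p^{-1}(U)\to U$ is a proper holomorphic surjection. It has a finite degree $m_U\geqslant1$, which we call the \emph{multiplicity} of $U$.

\begin{Ex}
Let $u(z)=z^3$ on the closed upper half-plane in $\C P^1$, with $L=\R P^1$. Then $X=\C\setminus\{0\}$. The faces are the upper and lower half-planes, with multiplicities $2$ and $1$.
\end{Ex}

\begin{Ex}
Following \cite[Example 2]{Pe18}, let $u(z)=z+1/z$ on $\{|z|\leqslant2\}$, with values in $\C P^1$ and boundary on an ellipse. Then $X=\C P^1$ and $\Gamma$ is the ellipse. The inner face has multiplicity $2$, and its preimage is the annulus $\{1/2<|z|<2\}$. Both faces are disks, although the frame is disconnected.
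\end{Ex}

\subsection{The faces are disks}

\begin{prop}\label{prop:faces}
Every face $U$ is biholomorphic to $\Delta$.
\end{prop}

\begin{proof}
We first show that $H^1_c(U;\R)=0$. Let $\alpha$ be a closed one-form with compact support in $U$, extended by zero to $X$. Then $p^*\alpha$ is closed and has compact support in $\Delta$. So $p^*\alpha=df$ for a function $f$ with compact support in $\Delta$. We push $f$ forward to $X$ by the finite sum
\[
g(x)=\sum_{z\in\Delta,\ p(z)=x}\ord_z(p)\,f(z).
\]

We claim that $g$ is smooth and that $dg=m_U\alpha$. Let $Q=\supp f\cup p^{-1}(\supp\alpha)$, a compact subset of $\Delta$. Fix $x\in X$, and let $z_1,\dots,z_l$ be its preimages in $Q$, with orders $n_1,\dots,n_l$. Let $B$ be a small coordinate disk centered at $x$. The $z_j$ have disjoint connected neighborhoods $W_j$ which $p$ maps properly onto $B$ with degree $n_j$, and which cover $Q\cap p^{-1}(B)$. Write $\alpha=da$ on $B$. Then $f-a\circ p$ is constant on each $W_j$, so
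\[
g=(n_1+\dots+n_l)\,a+\text{constant}\qquad\text{on }B.
\]
If $x\in\supp\alpha$, then $\sum n_j=m_U$. Otherwise we may take $a=0$. This proves the claim.

The function $g$ vanishes outside the compact set $p(Q)$, so it extends by zero to $X^+$. The extension is locally constant off $\supp\alpha$. As $\Gamma$ is connected, $g$ is equal to a single constant $c$ on a neighborhood of $\Gamma$. The frontier of $U$ in $X^+$ lies in $\Gamma$, so $(g-c)/m_U$ is a primitive of $\alpha$ with compact support in $U$. Hence $H^1_c(U;\R)=0$.

By Poincar\'e duality, $H_1(U;\R)=0$. The surface $U$ is not compact, for otherwise $U=X=X^+$ and $\Gamma$ would be empty. Its fundamental group is therefore free, and hence trivial. By uniformization, $U$ is biholomorphic to $\Delta$ or to $\C$.

The coefficients of the polynomial $\prod_{p(z)=x}(T-z)^{\ord_z(p)}$ are bounded holomorphic functions of $x\in U$. They are not all constant, since they determine the fiber $p^{-1}(x)$. Liouville's theorem excludes $\C$.
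\end{proof}

\section{Behavior at the boundary}\label{section:boundary}

Let $\delta=\dist(\cdot,\Lambda)$. This section is independent of the construction of the faces. Its goal is the following statement.

\begin{prop}\label{prop:boundary}
There is an open neighborhood $\cN_0$ of $\Lambda$ with the following property. Let $v:\Delta\to M$ be a non-constant $J$-holomorphic map of finite energy such that $\delta(v(z))\to0$ as $|z|\to1$. Then
\begin{enumerate}[label=(\roman*)]
\item $v(\Delta)$ is not contained in $\cN_0$,
\item $v$ extends to a $J$-holomorphic disk with corners and boundary on $L$.
\end{enumerate}
\end{prop}

We fix such a map $v$. We write $|dv|$ for the operator norm, so that $E(v)=\int|dv|^2$. The letter $C$ denotes constants that may change from line to line. We use two standard facts.

\begin{enumerate}[label=(B\arabic*)]
\item \emph{Mean value inequality} \cite[Lemma 4.3.1]{McDS12}. For each compact $K\subset M$ there are $\hbar,C>0$ such that every $J$-holomorphic map $f:D(z,r)\to K$ with $E(f)<\hbar$ satisfies $|df(z)|^2\leqslant Cr^{-2}E(f)$.
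\item \emph{Elliptic regularity at the boundary} \cite{ISu10}; see also \cite[Theorem 5.1.1]{CGS07}. Let $f$ be a continuous map from $\{|z|<1,\ \operatorname{Im}z\geqslant0\}$ to $M$ that is $J$-holomorphic in the interior and has finite energy. If $f$ maps $(-1,1)$ into an embedded Lagrangian submanifold, then $f$ is smooth up to $(-1,1)$.
\end{enumerate}

\subsection{Local coordinates around points of the immersion}
Every point of $\Lambda$ is the center of a Darboux chart $(\xi,\eta)\in\R^n\times\R^n$, with $\omega=\sum d\xi_j\wedge d\eta_j$, in which $\Lambda$ is
\[
\{\eta=0\}\qquad\text{or}\qquad\{\eta=0\}\cup\{\xi=0\}.
\]
At a double point, first arrange that one branch is $\{\eta=0\}$ and that the other is tangent to $\{\xi=0\}$. The second branch is then a graph $\xi=\nabla S(\eta)$ with $\nabla S(0)=0$. The symplectic map $(\xi,\eta)\mapsto(\xi-\nabla S(\eta),\eta)$ straightens it and fixes the first.

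\begin{lemma}\label{lemma:primitive}
There are a relatively compact open neighborhood $\cN_0$ of $\Lambda$ and a smooth one-form $\lambda$ on $\cN_0\setminus\Lambda$ such that $|\lambda|\leqslant C\delta$ and $d\lambda(e,Je)\geqslant\frac12|e|^2$ for all tangent vectors $e$.
\end{lemma}

\begin{proof}
Cover $\Lambda$ by finitely many charts as above. According to the type of the $j$-th chart, put
\[
\lambda_j=-\eta\cdot d\xi\qquad\text{or}\qquad
\lambda_j=-\eta\cdot d\xi+d\left(\frac{|\eta|^2\,(\xi\cdot\eta)}{|\xi|^2+|\eta|^2}\right).
\]
The coefficients of $\lambda_j$ are homogeneous of degree one and smooth off the origin, hence Lipschitz. They vanish at every point of $\Lambda$. So $|\lambda_j|\leqslant C\delta$ on compact subsets of the chart. Also $d\lambda_j=\omega$ off $\Lambda$.

Let $\lambda=\sum\theta_j\lambda_j$, where the $\theta_j$ have compact support in the charts and sum to $1$ near $\Lambda$. Near $\Lambda$ we have $|\lambda|\leqslant C\delta$ and $d\lambda=\omega+\sum d\theta_j\wedge\lambda_j=\omega+O(\delta)$. Now take $\cN_0$ small enough.
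\end{proof}

\subsection{Continuity up to the boundary}
Put $\delta_v=\delta\circ v$. This function is locally Lipschitz, with $|d\delta_v|\leqslant|dv|$.

\begin{lemma}\label{lemma:caccioppoli}
Let $\beta$ be a Lipschitz function on $\D$ with $v(\Delta\cap\supp\beta)\subset\cN_0$. Then, with $C$ independent of $\beta$,
\[
\int_\Delta\beta^2|dv|^2\leqslant C\int_\Delta\delta_v^2\,|d\beta|^2 .
\]
\end{lemma}

\begin{proof}
Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\chi_\varepsilon=\chi(\delta_v/\varepsilon)$. The form $\beta^2\chi_\varepsilon\,v^*\lambda$ is Lipschitz and has compact support in $\Delta$, so its differential has integral zero. We have $|v^*\lambda|\leqslant C\delta_v|dv|$ and $|d\chi_\varepsilon|\leqslant C|dv|/\varepsilon$. Lemma \ref{lemma:primitive} therefore gives
\[
\int\beta^2\chi_\varepsilon|dv|^2\leqslant C\int|\beta|\,|d\beta|\,\delta_v|dv|+C\int_{\{\varepsilon\leqslant\delta_v\leqslant2\varepsilon\}}\beta^2|dv|^2 .
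\]
As $\varepsilon\to0$, the last term tends to $0$ because the energy is finite, and $\chi_\varepsilon\to1$ almost everywhere by Lemma \ref{lemma:null}. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

If $v(\Delta)\subset\cN_0$, the choice $\beta=1$ gives $E(v)=0$. This proves Proposition \ref{prop:boundary}(i).

\begin{lemma}\label{lemma:continuity}
The map $v$ extends continuously to $\D$, and $v(\partial\D)\subset\Lambda$.
\end{lemma}

\begin{proof}
Choose $r_1\in(0,1)$ such that $v(z)\in\cN_0$ when $1-|z|\leqslant r_1$. For $\zeta\in\partial\D$, let $E_\zeta(r)$ be the energy of $v$ on $\Delta\cap D(\zeta,r)$.

For $t\leqslant r_1$, the arc $c_t=\Delta\cap\partial D(\zeta,t)$ has length at most $\pi t$, and $\delta_v$ tends to $0$ at its ends. So $\delta_v\leqslant\int_{c_t}|dv|$ on $c_t$, and
\[
\int_{c_t}\delta_v^2\leqslant\pi^2t^2\int_{c_t}|dv|^2 .
\]
For $2r\leqslant r_1$, apply Lemma \ref{lemma:caccioppoli} with $\beta=1$ on $D(\zeta,r)$, $\beta=0$ outside $D(\zeta,2r)$, and $|d\beta|\leqslant1/r$. Integrating the last inequality over $t\in[r,2r]$, we get
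\[
E_\zeta(r)\leqslant C\bigl(E_\zeta(2r)-E_\zeta(r)\bigr),\qquad\text{that is,}\qquad E_\zeta(r)\leqslant\frac{C}{C+1}E_\zeta(2r).
\]
By iteration, $E_\zeta(r)\leqslant Cr^{2a}$ for some $a>0$, uniformly in $\zeta$.

For $|z|$ close to $1$, apply (B1) on $D(z,1-|z|)$, which lies in $D(z/|z|,2(1-|z|))$. This gives $|dv(z)|\leqslant C(1-|z|)^{a-1}$. The bound is integrable along radii and $\overline{\cN_0}$ is compact, so $v(t\zeta)$ converges as $t\to1$, uniformly in $\zeta$. The limit lies in $\Lambda$ by hypothesis.
\end{proof}

\subsection{There are finitely many corners}
Call $\zeta\in\partial\D$ a \emph{corner} of $v$ if no neighborhood of $\zeta$ in $\partial\D$ is mapped into a single branch. Corners are mapped to double points. By (B2), $v$ is smooth near every other point of $\partial\D$.

Fix a double point $y\in v(\partial\D)$ and a chart centered at $y$ as above. Give $\R^{2n}$ the constant Euclidean norm $\|\cdot\|$ defined by $g_J$ at $y$. Let $r_0>0$ be such that the closed ball of radius $r_0$ lies in the chart. On the preimage of this ball put $\rho=\|v\|$, and for $0<r\leqslant r_0$ put
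\[
A(r)=\int_{\Delta\cap\{\rho<r\}}|dv|^2>0 .
\]

\begin{lemma}\label{lemma:area}
There is a constant $C$ such that $A(r)\leqslant Cr^2$ for all $r\leqslant r_0$.
\end{lemma}

\begin{proof}
On the ball of radius $r$, the metric $g_J$ and the flat metric agree up to a factor $1+O(r)$. The primitive $\lambda_0=\frac12(\xi\cdot d\eta-\eta\cdot d\xi)$ of $\omega$ restricts to zero on both branches. At a point $e$ it equals $\frac12\omega(e,\cdot)$, so its flat norm there is $\frac12\|e\|$.

The map $v$ is smooth up to the boundary on $\{0<\rho<r_0\}$. Almost every $r\in(0,r_0)$ is thus a regular value of both $\rho$ and $\rho|_{\partial\D}$. For such $r$, let $\ell(r)$ be the $g_J$-length of $v$ along $\{\rho=r\}$. By the coarea formula, $\ell$ is integrable and $\ell(r)\leqslant(1+Cr)A'(r)$ almost everywhere.

Let $s<r$ be two regular values, and apply Stokes' theorem to $v^*\lambda_0$ on $\{s\leqslant\rho\leqslant r\}$. The arcs in $\partial\D$ contribute nothing, so
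\[
A(r)-A(s)\leqslant\tfrac r2(1+Cr)\,\ell(r)+Cs\,\ell(s).
\]
Since $\ell$ is integrable, $s\,\ell(s)\to0$ along a sequence of regular values $s\to0$. Also $A(s)\to0$ by Lemma \ref{lemma:null}. Hence $A(r)\leqslant\frac r2(1+Cr)A'(r)$ almost everywhere, which gives $(\log A)'\geqslant 2/r-2C$. As $\log A$ is non-decreasing, we may integrate this inequality to get
\[
\log A(r_0)-\log A(r)\geqslant2\log(r_0/r)-2Cr_0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:corners}
Only finitely many corners of $v$ are mapped to $y$.
\end{lemma}

\begin{proof}
Consider the Lipschitz map
\[
F(\xi,\eta)=\bigl(\|(\xi,0)\|,\|(0,\eta)\|\bigr)
\]
from the chart to the quadrant $P=[0,\infty)^2$. It sends the two branches into the two axes. If $F(e)=(s,t)$, then $\|e\|\leqslant s+t$.

Let $\zeta_1,\dots,\zeta_k$ be distinct corners mapped to $y$. Choose disjoint sets $O_j=\D\cap D(\zeta_j,\varepsilon)$ on which $\rho<r_0$. Since $\zeta_j$ is a corner, $O_j\cap\partial\D$ contains a point $a_j$ mapped into the first branch only, and a point $b_j$ mapped into the second branch only. Let $I_j\subset O_j\cap\partial\D$ be the arc between them. The set $\Delta\cap v^{-1}(y)$ is countable, so some circular arc $\sigma_j\subset O_j$ joins $a_j$ to $b_j$ through $\Delta$ and avoids $v^{-1}(y)$. Let $\Omega_j\subset O_j$ be the open region bounded by $I_j$ and $\sigma_j$.

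Take $r>0$ smaller than the minimum of $\rho$ on $\bigcup_j\sigma_j$. The path $F\circ v|_{I_j}$ runs in the contractible set $\partial P$ from a point $(s_j,0)$ to a point $(0,t_j)$. The path $F\circ v|_{\sigma_j}$ joins the same points in the convex set $P\cap\{s+t>r\}$. So the loop $F\circ v|_{\partial\Omega_j}$ is homotopic to the boundary of the triangle with vertices $(0,0)$, $(s_j,0)$, $(0,t_j)$, in the complement of
\[
T=\{(s,t):s>0,\ t>0,\ s+t<r\}.
\]
It therefore has winding number $\pm1$ about every point of $T$, and so $T\subset F\circ v(\Omega_j)$. All preimages of points of $T$ satisfy $\rho<r$. Comparing areas, we find
\[
\frac{r^2}{2}\leqslant C\int_{\Omega_j\cap\{\rho<r\}}|dv|^2 ,
\]
where $C$ depends only on the chart. Summing over $j$ gives $kr^2\leqslant2CA(r)$. By Lemma \ref{lemma:area}, $k$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:boundary}(ii)]
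By Lemma \ref{lemma:corners}, the set $Z$ of corners is finite, and we have seen that $v$ is smooth on $\D\setminus Z$.

No arc of $\partial\D$ is mapped to a single point. Otherwise $dv$ would vanish along a subarc, by the Cauchy--Riemann equation. Extending $v$ by a constant across this subarc would give a $\mathcal{C}^1$, hence smooth, non-constant $J$-holomorphic map with a non-discrete fiber. This contradicts (A1).

Near each point of $\partial\D\setminus Z$, the map $v|_{\partial\D}$ takes values in one branch, so it lifts continuously to $L$. Two such lifts agree wherever $v$ is not a double point. This is a dense set, so the lifts patch to a continuous map $\gamma:\partial\D\setminus Z\to L$. If $\gamma$ extended continuously to a point of $Z$, a neighborhood of that point would be mapped into one branch, contrary to the definition of a corner.
\end{proof}

\section{Factorization of $J$-holomorphic disks}\label{section:proof}

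\subsection{Proof of Theorem \ref{Theo:main}}
We keep the notation of Section \ref{section:faces}. For an open neighborhood $\cN$ of $\Lambda$, put
\[
K_\cN=w^{-1}(M\setminus\cN)=p\bigl(u^{-1}(M\setminus\cN)\bigr).
\]
This is a compact subset of $X$, because $u^{-1}(M\setminus\cN)$ is a compact subset of $\Delta$. It misses $\Gamma$ by \eqref{eq:gamma}. Hence \emph{$K_\cN$ meets only finitely many faces, and it meets each of them in a compact set.}

\subsubsection{The pieces}
For each face $U$, Proposition \ref{prop:faces} provides a biholomorphism $\phi_U:\Delta\to U$. The map $v_U=w\circ\phi_U$ is non-constant, and it has finite energy since
\begin{equation}\label{eq:energy}
m_U\,E(v_U)=\int_{p^{-1}(U)}u^*\omega\leqslant E(u).
\end{equation}
The set $v_U^{-1}(M\setminus\cN)=\phi_U^{-1}(K_\cN\cap U)$ is compact for every $\cN$. So $\delta(v_U(z))\to0$ as $|z|\to1$, and Proposition \ref{prop:boundary} applies.

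By part (ii), $v_U$ extends to a disk with corners and boundary on $L$. By part (i), every face meets $K_{\cN_0}$. There are therefore only finitely many faces $U_1,\dots,U_N$. We put $v_k=v_{U_k}$ and $m_k=m_{U_k}$.

\subsubsection{Simplicity}
Remove from $\Delta$ the set $v_k^{-1}(\Lambda)$, the critical points of $v_k$, and the points $z$ such that $\phi_{U_k}(z)$ belongs to one of the countably many pairs of Proposition \ref{prop:normalization}. By Lemma \ref{lemma:null} and (A1), we have removed a set of measure zero. Every remaining point $z$ satisfies $dv_k(z)\neq0$. It is the only preimage of $v_k(z)$ in $\D$, since $v_k(\partial\D)\subset\Lambda$. So $v_k$ is simple.

\subsubsection{The image}
By \eqref{eq:gamma} and Lemma \ref{lemma:null}, the union of the faces is dense in $X$. Hence
\[
\Im(u)=\overline{w(X)}=\bigcup_{k=1}^N\overline{w(U_k)}=\bigcup_{k=1}^N\Im(v_k).
\]

\subsubsection{The homology class}
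The set $\Lambda$ is compact and locally contractible, so it is a retract of a neighborhood \cite[Theorem A.7]{Ha02}. Join each point to its retraction by a short geodesic. This deforms a smaller open neighborhood $\cN$ into $\Lambda$, inside $M$ and keeping $\Lambda$ fixed. Thus $H_2(\cN,\Lambda)\to H_2(M,\Lambda)$ is zero, and $H_2(M,\Lambda)\to H_2(M,\cN)$ is injective. It is enough to prove (ii) in $H_2(M,\cN)$.

Let $Q$ be a compact subset of an oriented surface $S$. A class in $H_2(S,S\setminus Q)$ is determined by its images in the groups $H_2(S,S\setminus\{x\})\cong\mathbb{Z}$ for $x\in Q$, and there is a class $o_Q$ whose images all equal $1$ \cite[Lemma 3.27]{Ha02}. Put $K=K_\cN$ and $K'=p^{-1}(K)=u^{-1}(M\setminus\cN)$. Let
\[
o'\in H_2(\Delta,\Delta\setminus K')\qquad\text{and}\qquad o_k\in H_2(U_k,U_k\setminus K)
\]
be the classes of $K'$ and of $K\cap U_k$. By excision, $[u]=w_*p_*o'$ and $[v_k]=w_*o_k$ in $H_2(M,\cN)$.

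At a point $x\in K\cap U_k$, the image of $p_*o'$ is the sum of the local degrees of $p$ over $x$, which is $m_k$. Therefore $p_*o'=\sum m_ko_k$ in $H_2(X,X\setminus K)$. Applying $w_*$ gives $[u]=\sum m_k[v_k]$. \qed

\subsection{Proof of Corollary \ref{coro:minimal}}
The sets $p^{-1}(U_k)$ cover $\Delta$ up to a subset of $u^{-1}(\Lambda)$, which has measure zero. Summing the equalities in \eqref{eq:energy} gives $E(u)=\sum m_kE(v_k)$. If $u$ has least energy, this forces $N=1$ and $m_1=1$. Then $p$ is a biholomorphism from the dense open set $p^{-1}(U_1)$ onto $U_1$, and the argument that proved $v_k$ simple applies to $u$. \qed

\end{document}
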